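\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\A{\mathcal{A}}
\def\R{\mathcal{R}}
\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\CH{\mathrm{CH}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\tr{\operatorname{tr}}

\title{The integral tautological ring of $\A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $g$, all relations among the Hodge classes in the integral Chow ring of $\A_g$, away from the primes dividing certain Bernoulli numerators. The prime $2$ is always covered, and no prime is excluded when $g\le 5$. We also treat abelian varieties with a point of order two.
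\end{abstract}

MSC 2020: 14C15 (primary), 14K10, 14H10

\tableofcontents

\section{Introduction}

In low genus, the Chern classes $\lambda_1,\dots,\lambda_g$ of the Hodge bundle $\E$ account for most of the integral Chow ring of a moduli stack of smooth curves. They generate it for $\mathcal M_2$ \cite{Vi} and $\mathcal M_3$ \cite{Bi}. Cela and Iribar L\'opez \cite{CI} showed that one further class of order two suffices for the stack $\R_2$ of Prym pairs, and Cela and Landi \cite{CL} continued with hyperelliptic Prym pairs. These computations start from explicit equations for the curves, which are not available for general curves of large genus.

One can still ask, in every genus, which integral relations the $\lambda$ classes satisfy. The universal form of this question concerns the stack $\A_g$ of principally polarized abelian varieties, to which $\mathcal M_g$ and $\R_g$ map. We write $R^*(\A_g)\subseteq\CH^*(\A_g)$ for the subring generated over $\Z$ by the $\lambda_i$.

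Van der Geer \cite{vdG} proved that $R^*(\A_g)\otimes\Q$ is defined by $c(\E\oplus\E^\vee)=1$ and $\lambda_g=0$. Esnault and Viehweg \cite{EV} extended the first relation to toroidal compactifications. Integrally both relations fail, and later work has concentrated on the orders of the classes involved. Ekedahl and van der Geer \cite{EvdG} bounded the order of $\lambda_g$, and found the orders in cohomology of the Chern classes of $\E\oplus\E^\vee$ up to a factor of $2$. Maillot and R\"ossler \cite{MR1,MR2} gave bounds in the Chow ring and conjectured sharper ones. Recently Bishop and Zeng \cite{BZ} found the exact order of every power of $\lambda_g$, as well as the universal relations for the alternating de Rham class of a smooth projective morphism. To our knowledge, the ideal of all relations among the $\lambda_i$ has been accessible only for $g\le3$, where the whole Chow ring is known. The case $g=3$ is due to Bishop \cite{Bi}.

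\subsection{Results and methods}

Let $x_1,\dots,x_g$ be the Chern roots of $\E$. We set $\lambda_0=1$, and $\lambda_j=0$ for $j<0$ or $j>g$.

\begin{definition}
Let $y_i\in\Z[\lambda_1,\dots,\lambda_g]$ be the $i$-th elementary symmetric function of $x_1^2,\dots,x_g^2$, so that $y_i=(-1)^ic_{2i}(\E\oplus\E^\vee)$. Let $s_k=x_1^k+\dots+x_g^k$.

Let $d_i$ be the denominator of the Bernoulli number $B_{2i}$, and let $n_i$ be the denominator of $B_{2i}/4i$. Let $N_g$ be the product of the numerators of $|B_{2i}|/4i$ for $1\le i\le g$. For $k\ge g$ put
$$
\rho_k=\frac{n_g}{2}\,\lambda_k+\sum_{i\ge1}2d_i\,s_{2i}\,\lambda_{k-2i},
$$
and define
$$
I_g=(n_1y_1,\dots,n_gy_g,\ \rho_g,\dots,\rho_{2g-1})\subseteq\Z[\lambda_1,\dots,\lambda_g].
$$
\end{definition}

The $n_i$ are $24,240,504,480,264,\dots$. The number $N_g$ is odd. It equals $1$ for $g\le5$, and $691$ for $g=6,7$.

\begin{theorem}\label{thm: main}
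For every $g\ge1$,
$$
R^*(\A_g)\otimes\Z[1/N_g]=\frac{\Z[1/N_g][\lambda_1,\dots,\lambda_g]}{I_g}.
$$
In particular, $R^*(\A_g)=\Z[\lambda_1,\dots,\lambda_g]/I_g$ for $g\le5$.
\end{theorem}

At odd primes, $I_g$ is generated by the $n_iy_i$ and $n_g\lambda_g$. At the prime $2$, the $\rho_k$ are further relations, which do not follow from knowing the orders of $y_i$ and $\lambda_g$. We make no claim at the primes dividing $N_g$.

Let $\R\A_g$ be the stack of principally polarized abelian varieties with a point of order two. It contains $\R_2$ as an open substack when $g=2$. Write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{thm: prym}
Let $p\nmid N_g$ be a prime such that $p\le13$, or $p>2g+1$, or $p\nmid 4^g-1$. The ideal of relations among the $\lambda_i$ in $\CH^*(\R\A_g)\otimes\Z_{(p)}$ is
$$
I_g+(2^{3+v_2(g)}\lambda_g).
$$
In particular, this is the ideal of relations over $\Z$ for $g\le5$.
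\end{theorem}

We work one prime at a time. Given $p\nmid N_g$, we choose an auxiliary prime $\ell$ and write $\A_g=[Y^\circ/G]$, where $G=\Sp_{2g}(\F_\ell)$ and $Y^\circ$ is the level $\ell$ cover. Let $Y$ be a toroidal compactification of $Y^\circ$, and let $V$ be the Brauer lift of the standard representation of $G$. The first step, carried out in \S\ref{sec: level}, shows that the $y_i$ come from $BG$.

\begin{theorem}\label{thm: brauer}
For $\ell$ as in \S\ref{sec: definitions}, we have $c(\E\oplus\E^\vee)=c(V)$ in $\CH^*_G(Y)\otimes\Z_{(p)}$.
\end{theorem}

The main step is in \S\ref{sec: computation}. A relation on $\A_g$ is a class supported on the boundary of $Y$. We multiply it by $\lambda_g$ and by an arbitrary polynomial in the $\lambda_i$, and push forward to $BG$. For $p$ odd, every boundary cycle contributes zero. For $p=2$, only cycles of generic torus rank one contribute, and their contributions are accounted for by the $\rho_k$. Theorem \ref{thm: prym} and some examples are in \S\ref{sec: prym}.

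Several ideas are borrowed. Fixed point formulas for $[-1]$ were applied to the Hodge bundle in \cite{MR1}. Producing Bott's cannibalistic class from a cyclic permutation is an idea of Nori \cite{No}, and the relation of that class to Bernoulli numbers is due to Adams \cite{Ad}. Our use of Brauer lifts follows Quillen \cite{Qu}. Theorem \ref{thm: brauer} is a characteristic zero counterpart of the relation imposed by Frobenius in characteristic $\ell$ (see \cite{Br}). With rational coefficients, pairing against $\lambda_g$ to discard the boundary is the method of \cite{CMOP}.

\medskip
\textbf{Base field}: everything is defined over $\CC$. Chow rings of quotient stacks are those of \cite{EG,To}.

\section{The Hodge bundle on a level cover}\label{sec: level}

\subsection{Definitions}\label{sec: definitions}

Fix a prime $p\nmid N_g$. In \S\ref{sec: level} and \S\ref{sec: computation}, all Chow groups and polynomial rings have coefficients in $\Z_{(p)}$. By the theorem of von Staudt, $v_2(n_i)=3+v_2(i)$. For $p$ odd, $v_p(n_i)$ equals $1+v_p(i)$ if $p-1$ divides $2i$, and $0$ otherwise.

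If $p=2$, set $\ell=3$. If $p$ is odd, let $\ell$ be an odd prime which is a primitive root modulo $p^2$. Then $v_p(\ell^{2i}-1)=v_p(n_i)$ for all $i$, and so
\begin{equation}\label{eqn: units}
u_i:=(\ell^{2i}-1)\frac{B_{2i}}{4i}\in\Z_{(p)}^\times\qquad(1\le i\le g).
\end{equation}

Put $\Phi=\F_\ell^{2g}$ and $G=\Sp(\Phi)$. Let $Y^\circ$ be the moduli space of principally polarized abelian varieties with a symplectic level $\ell$ structure. We use the following facts from \cite[Chapters IV--VI]{FC}.
\begin{itemize}
\item There is a smooth projective $G$-equivariant toroidal compactification $Y$ of $Y^\circ$, whose boundary $D$ has normal crossings. The universal abelian scheme extends to a $G$-equivariant semi-abelian scheme $\mathcal G\to Y$. This extends $\E$ to $Y$.
\item The group scheme $\mathcal G[\ell]$ is open in $\Phi\times Y$. At a point of $D$, the toric part of $\mathcal G$ is non-zero and its $\ell$-torsion is isotropic in $\Phi$.
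\item The local monodromies along $D$ are unipotent. The Hodge graded pieces of Deligne's canonical extension of the relative $H^1$ are $\E$ and $\E^\vee$.
\end{itemize}
Hirzebruch--Mumford proportionality \cite{Mu,vdG} gives
\begin{equation}\label{eqn: volume}
v:=\deg(\lambda_1\cdots\lambda_g\cap[Y])=|G|\prod_{i=1}^g\frac{|B_{2i}|}{4i}=\ell^{g^2}\prod_{i=1}^g|u_i|\in\Z_{(p)}^\times.
\end{equation}

For a subgroup $H\subseteq G$, we compute $\CH_H^*(Y)$ on the smooth quasi-projective variety $Y_H=(Y\times\Omega)/H$. Here $\Omega$ is an open subset of a representation of $G$ on which $G$ acts freely, and whose complement has large codimension. We write $\tr_H^G$ for the transfer. Restriction to a Sylow $p$-subgroup is injective.

\subsection{Preliminaries on \texorpdfstring{$G$}{G}}\label{sec: G}

The Brauer lift $V$ is the virtual complex representation of $G$ whose character is the sum of the Teichm\"uller lifts of the eigenvalues on $\Phi$ (see \cite{Qu}). A $p$-subgroup of $G$ lifts to $\Sp_{2g}(\Z_\ell)$, so on it $V$ is an actual symplectic representation. We regard polynomials in $y_1,\dots,y_g$ as classes on $BG$ through
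$$
y_i\mapsto(-1)^ic_{2i}(V).
$$
The Adams operation $\psi^\ell$ fixes $V$ and multiplies $c_{2i}$ by $\ell^{2i}$. Hence
\begin{equation}\label{eqn: BG relation}
n_iy_i=0\quad\text{in }\CH^*(BG).
\end{equation}

Let $r\ge1$ be one of the numbers $v_p(n_i)$ with $i\le g$. Put $d=p^{r-1}(p-1)/2$ for $p$ odd, and $d=2^{r-3}$ for $p=2$. Then $v_p(n_i)\ge r$ if and only if $d\mid i$. Let $Q$ be a Sylow $p$-subgroup of $\SL_2(\F_{\ell^d})\subseteq\Sp_{2d}(\F_\ell)$. It is cyclic or generalized quaternion of order $p^r$. With $m=\lfloor g/d\rfloor$, we have $Q^m\subseteq G$.

Let $c$ be the second Chern class of the lift of the two-dimensional representation of $Q$. The group $H^{4a}(Q,\Z/p^r)$ is free over $\Z/p^r$ with basis $c^a$. Let $e_a\in H_{4a}(Q,\Z/p^r)$ be the dual element, and define
$$
\kappa_r:\CH^*(BQ^m)\to(\Z/p^r)[c_1,\dots,c_m],\qquad
\alpha\mapsto\sum_a\langle\alpha,e_{a_1}\times\dots\times e_{a_m}\rangle\,c_1^{a_1}\cdots c_m^{a_m},
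$$
where $c_j$ is the class $c$ on the $j$-th factor. This map is linear over the polynomials in the $c_j$. We also write $\kappa_r$ for its composition with restriction from $G$.

\begin{lemma}\label{lem: detection}
Let $a\in\Z_{(p)}[y_1,\dots,y_g]$ have no constant term. If $\kappa_r(a)=0$ for all $r$ as above, then $a\in(n_1y_1,\dots,n_gy_g)$.
\end{lemma}

\begin{proof}
On $Q^m$ we have
\begin{equation}\label{eqn: cV}
c(V)=\prod_{j=1}^m\prod_{e=0}^{d-1}(1+\ell^{2e}c_j)\equiv\prod_{j=1}^m\bigl(1-(-c_j)^d\bigr)\pmod p .
\end{equation}
So $\kappa_r(y_d),\kappa_r(y_{2d}),\dots,\kappa_r(y_{md})$ are algebraically independent modulo $p$.

In positive degree, $\Z_{(p)}[y]/(n_iy_i)$ is the direct sum of the cyclic groups generated by the monomials. A monomial has order $p^r$, where $r$ is the minimum of $v_p(n_i)$ over its variables. If $a$ is non-zero in this quotient, some multiple of it has order $p$. Write that multiple as $\sum_rp^{r-1}a_r$, where $a_r$ is a combination of monomials of order $p^r$. Take the least $r$ with $a_r\not\equiv0\pmod p$. Then $\kappa_r$ sends the sum to $p^{r-1}\kappa_r(a_r)$. This is non-zero, because $a_r$ involves only $y_d,\dots,y_{md}$.
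\end{proof}

\subsection{Construction of a compactified family}

Let $\Lambda\subset\Z^\ell$ be the lattice of vectors with coordinate sum zero, and let $\sigma$ be the cyclic shift. Put $\mathcal B=\mathcal G\otimes\Lambda$, and let $B$ be its restriction to $Y^\circ$. The scheme $\mathcal B$ is quasi-projective by \cite[XI.1.13]{Ra}. The endomorphism $1-\sigma$ of $\mathcal B$ is \'etale and surjective. Its kernel on $B$ is the diagonal copy of $\Phi$.

Let $\mathcal N\to\mathcal B$ be the normalization of $\mathcal B$ in the $\Phi$-torsor $1-\sigma:B\to B$. By Zariski's main theorem, $1-\sigma$ factors through an open immersion $\mathcal B\subseteq\mathcal N$. The $\Phi$-translates of this open set cover $\mathcal N$, because $1-\sigma$ is surjective. Thus $\mathcal N\to\mathcal B$ is a finite \'etale $\Phi$-torsor.

The group $(\Phi\rtimes G)\times\langle\sigma\rangle$ acts on $\mathcal N$. The fixed locus of $\sigma$ is the preimage of the zero section, which is $\Phi\times Y$. Its conormal bundle is $\E\otimes\Lambda^\vee$. Choose a smooth projective equivariant compactification $\overline B$ of $\mathcal N$ with a morphism $\pi:\overline B\to Y$.

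\begin{lemma}\label{lem: fixed}
The fixed locus of $\sigma$ on $\overline B$ is $\Phi\times Y$.
\end{lemma}

\begin{proof}
Let $x$ be a fixed point, and let $\zeta=e^{2\pi i/\ell}$. Choose local coordinates $z_j$ at $x$ on which $\sigma$ acts by $\zeta^{a_j}$, with $a_j\ge1$. Setting $z_j=b_jt^{a_j}$ for general constants $b_j$ gives an arc through $x$ whose generic point $\xi(t)$ lies in $B$. It satisfies $\xi(\zeta t)=\sigma\xi(t)$.

The projection of the arc to $Y$ is defined over $\CC[[t^\ell]]$. So $\xi$ is a $\CC((t))$-point of an abelian variety which is defined, with semistable reduction, over $\CC((t^\ell))$. The component group of its N\'eron model over $\CC[[t]]$ is the cokernel of the monodromy pairing \cite[IX, 11.5]{SGA7}. The substitution $t\mapsto\zeta t$ acts trivially on the character lattices involved, and hence on the component group. Therefore $(1-\sigma)\xi=\xi(t)-\xi(\zeta t)$ extends to a $\CC[[t]]$-point of $\mathcal B$. Since $\mathcal N\to\mathcal B$ is finite, the arc lies in $\mathcal N$.
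\end{proof}

By \cite[Theorem 2.6]{Ko}, the sheaves $R^i\pi_*\O_{\overline B}$ and $\pi_*\omega_{\overline B/Y}$ are the corresponding Hodge graded pieces of the canonical extensions. Thus, equivariantly,
\begin{equation}\label{eqn: kollar}
R^i\pi_*\O_{\overline B}={\textstyle\bigwedge^i}(\E^\vee\otimes\Lambda^\vee),\qquad
\pi_*\omega_{\overline B/Y}=\det(\E\otimes\Lambda^\vee).
\end{equation}

For $p=2$ we also need a line bundle. Here $\ell=3$, and $\Lambda$ is the root lattice $A_2$. For $\mu\in(\Lambda^\vee/\Lambda)^g$ consider
$$
\vartheta_\mu(\tau,z)=\sum_{n\in\mu+\Lambda^g}\exp\Bigl(\pi i\sum_{j,k}\tau_{jk}(n_j,n_k)+2\pi i\sum_j(n_j,z_j)\Bigr),\qquad z\in(\Lambda\otimes\CC)^g.
$$
We recall their classical properties. On each fibre of $B$ they form a basis of the sections of an ample line bundle. They are $\sigma$-invariant, since $\sigma$ acts trivially on $\Lambda^\vee/\Lambda$. They are Jacobi forms of weight $1$ and level $3$, and their span $W$ is the Weil representation of $G$. Translations by $\Phi$ lift to an irreducible action of a Heisenberg group on $W$.

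The $\vartheta_\mu$ have no common zero. Indeed, write a point of a fibre as $(w_1,w_2,w_3)$ with sum zero, and let $\theta$ be Riemann's theta function. For every $u$, the product $\theta(u+w_1)\theta(u+w_2)\theta(u+w_3)$ is a combination of the $\vartheta_\mu$, and for general $u$ it is non-zero at the given point. We obtain an equivariant morphism $\varphi:B\to\mathbb P(W^\vee)$.

\begin{lemma}\label{lem: theta}
Let $p=2$, and let $P\subseteq G$ be a Sylow $2$-subgroup. After equivariant blow-ups of $\overline B$ away from $B$ and from $\Phi\times Y$, the map $\varphi$ extends to $\overline B$. The line bundle $\mathcal L=\varphi^*\O(1)$ satisfies, $P\times\langle\sigma\rangle$-equivariantly,
$$
\mathcal L|_{\Phi\times Y}=\det\E,\qquad R\pi_*(\omega_{\overline B/Y}\otimes\mathcal L)=W\otimes(\det\E)^{2}.
$$
Here $\sigma$ acts trivially on both right-hand sides.
\end{lemma}

\begin{proof}
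Let $y\in D$ have torus rank $s$. After applying an element of $\Sp_{2g}(\Z)$, the points of $Y^\circ$ near $y$ have period matrices $\tau=\left(\begin{smallmatrix}\tau'&w\\ w^t&\tau''\end{smallmatrix}\right)$. Here $\tau'$ and $w$ stay in compact sets, and the $s\times s$ matrix $\operatorname{Im}\tau''$ tends to infinity. The $z_j$ are fibre coordinates on $\mathcal B$ near the zero section.

The $\vartheta_\mu$ are single-valued and bounded there, so they extend holomorphically across $D$. The value of $\vartheta_{(\mu',0)}$ at $(y,0)$ is the genus $g-s$ value $\vartheta_{\mu'}(\tau',0)$. These values do not all vanish. So $\varphi$ is regular near the zero section. Since the weight is $1$, the bundle $\mathcal L$ restricts to $\det\E$ on that section.

For $a\in\Phi$, choose a lift $h_a\in\mathrm{GL}(W)$ of the translation by $a$, with $h_a^3=1$. It shows that $\varphi$ is regular near $\{a\}\times Y$, and it identifies the restrictions of $\mathcal L$ to $\{0\}\times Y$ and $\{a\}\times Y$. The stabilizer of $a$ in $P$ commutes with $h_a$ up to cube roots of unity. Being a $2$-group, it commutes exactly. This proves the first formula. We resolve the remaining indeterminacy equivariantly, which creates no new fixed points.

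The higher direct images vanish by the relative Kawamata--Viehweg theorem. The map $W\otimes\pi_*\omega_{\overline B/Y}\to\pi_*(\omega_{\overline B/Y}\otimes\mathcal L)$ is an isomorphism over $Y^\circ$, and so it is injective. Write a local section of the target over $Y^\circ$ as $\sum_\mu\vartheta_\mu\otimes\alpha_\mu$. The Heisenberg group acts on the target, fixes the forms $\alpha_\mu$, and spans $\operatorname{End}(W)$. Hence every $\vartheta_\nu\otimes\alpha_\mu$ is regular. As $W$ generates $\mathcal L$, every $\alpha_\mu$ is regular. Now apply \eqref{eqn: kollar}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: brauer}}

Let $P\subseteq G$ be a Sylow $p$-subgroup. We work with $\pi:\overline B_P\to Y_P$. For a $\sigma$-equivariant bundle $\mathcal F$ on a variety with trivial $\sigma$-action, let $\mathcal F_j$ be its $\zeta^j$-eigenbundle, and put $[\mathcal F]_\sigma=\sum_j\zeta^j[\mathcal F_j]$ in $K_0\otimes\Z[\zeta,1/\ell]$. Let $z_1,\dots,z_g$ now denote the $K$-theoretic Chern roots of $\E$. Then
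$$
\sum_i(-1)^i\bigl[{\textstyle\bigwedge^i}(\E\otimes\Lambda^\vee)\bigr]_\sigma=\prod_{j=1}^g(1+z_j+\dots+z_j^{\ell-1})=:\theta(\E).
$$
This class has rank $\ell^g$, so it is invertible once $\ell$ is inverted. By Lemma \ref{lem: fixed}, the Lefschetz formula for an equivariant bundle $\mathcal F$ on $\overline B_P$ reads
\begin{equation}\label{eqn: lefschetz}
\theta(\E)\cdot[R\pi_*\mathcal F]_\sigma=\pi_*[\mathcal F|_{\Phi\times Y}]_\sigma .
\end{equation}
Only $\ell$ has to be inverted here. Indeed, $\sigma$ acts freely off its fixed locus, so in the equivariant $K_0$ of that open set $1-\zeta$ is both nilpotent and invertible. Thus $\mathcal F$ is pushed forward from the fixed locus, and \eqref{eqn: lefschetz} follows from the self-intersection formula.

Let $\Theta$ be the virtual representation of $\Sp_{2g}(\CC)$ with character $\prod_z(1+z+\dots+z^{\ell-1})$, where $z$ runs over all $2g$ eigenvalues. We can apply it to $V$ and to the symplectic bundle $\HH=\E\oplus\E^\vee$. The eigenvalues of $h\in P$ on $V$ are permuted by $z\mapsto z^\ell$, so $\Theta(V)$ has character $|\Phi^h|$. In other words, $\Theta(V)$ is the permutation representation $\CC[\Phi]$. Taking $\mathcal F=\O$ in \eqref{eqn: lefschetz} and using \eqref{eqn: kollar}, we get
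\begin{equation}\label{eqn: Theta}
\Theta(\HH)=\theta(\E)\theta(\E^\vee)=\Theta(V)\quad\text{in }K_0(Y_P)[1/\ell].
\end{equation}

For $p=2$ we need a square root of this identity. We have $\Theta=\varrho^2$, where $\varrho$ has character $\prod_{j=1}^g(z_j+1+z_j^{-1})$. Taking $\mathcal F=\omega_{\overline B/Y}\otimes\mathcal L$ and using Lemma \ref{lem: theta}, we get
$$
\varrho(\HH)\cdot W=\CC[\Phi]=\varrho(V)^2.
$$
We claim that $W=\varrho(V)$ on $P$. Every element of $P$ lies in a maximal torus of $G$. Such a torus is a product of cyclic subgroups of order $q\mp1$ in groups $\SL_2(\F_q)$, with $q=3^f$. By \cite[Corollary 4.8.1]{Ge}, $W$ restricts to a tensor product, in which each factor is the regular representation plus, respectively minus, the quadratic character. If $\chi$ is the lift of an eigenvalue on $\F_q^2$, that factor equals
$$
\sum_{|a|\le(q-1)/2}\chi^a=\prod_{e=0}^{f-1}(\chi^{3^e}+1+\chi^{-3^e}).
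$$
This proves the claim. Since $W$ has rank $3^g$, we can cancel it:
\begin{equation}\label{eqn: rho}
\varrho(\HH)=\varrho(V)\quad\text{in }K_0(Y_P)[1/3].
\end{equation}

Let $\Xi$ be $\Theta$ for $p$ odd, and $\varrho$ for $p=2$. By \eqref{eqn: Theta} and \eqref{eqn: rho}, the classes $\Xi(\HH)$ and $\Xi(V)$ have the same $p$-local Chern classes. The Chern classes of $\Xi$ lie in $\CH^*(B\Sp_{2g}(\CC))=\Z_{(p)}[y_1,\dots,y_g]$. The expansion
$$
\log\frac{\sinh(x/2)}{x/2}=\sum_{i\ge1}\frac{B_{2i}}{2i}\frac{x^{2i}}{(2i)!}
$$
gives $\operatorname{ch}\Theta=\ell^{2g}\exp(2\sum_iu_i\operatorname{ch}_{2i})$ and $\operatorname{ch}\varrho=3^g\exp(\sum_iu_i\operatorname{ch}_{2i})$, where $\operatorname{ch}_{2i}$ refers to the standard representation. So $c_{2i}(\Xi)$ is $\pm2\ell^{2g}u_iy_i$, respectively $\pm3^gu_iy_i$, plus a polynomial in $y_1,\dots,y_{i-1}$. The coefficient of $y_i$ is a unit by \eqref{eqn: units}. Hence each $y_i$ is a polynomial in the Chern classes of $\Xi$, and takes the same value on $\HH$ and on $V$. \qed

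\section{Computation of the tautological ring of \texorpdfstring{$\A_g$}{Ag}}\label{sec: computation}

\subsection{The relations}

Put $J=(n_1y_1,\dots,n_gy_g)\subseteq\Z_{(p)}[\lambda]$. For $k\ge g$, and with $s_0=g$, put
\begin{equation}\label{eqn: rk}
r_k=\sum_{i\ge0}s_{2i}\lambda_{k-2i}=\sum_{m=1}^gx_m^{k-g+1}\prod_{j\ne m}(x_m+x_j).
\end{equation}
The second equality follows by setting $x=x_m$ in
$$
2\sum_i\lambda_{k-2i}x^{2i}=x^{k-g}\Bigl(\prod_j(x+x_j)+(-1)^k\prod_j(x-x_j)\Bigr).
$$
The $x_m$ satisfy a common monic equation of degree $g$. Hence every $r_k$ lies in the ideal $(r_g,\dots,r_{2g-1})$.

\begin{lemma}\label{lem: local ideal}
For $p$ odd, $I_g=J+(n_g\lambda_g)$. For $p=2$, $I_g=J+(4r_g,\dots,4r_{2g-1})$, and this ideal contains $n_g\lambda_g$.
\end{lemma}

\begin{proof}
By Newton's identities, $s_{2i}\in(y_1,2y_2,\dots,gy_g)$ for $i\ge1$. For $p$ odd this gives $ps_{2i}\in J$. If $p-1$ does not divide $2i$, then $s_{2i}\in J$ for degree reasons, and otherwise $p\mid d_i$. So $d_is_{2i}\in J$ in all cases.

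For $p=2$ we get $8s_{2i}\in J$, and hence $2d_is_{2i}\equiv4s_{2i}$ modulo $J$. Doubling $\rho_g$ and $4r_g$ shows that both ideals contain $8g\lambda_g$. Finally, $n_g/2\equiv4g$ modulo $8g\Z_{(2)}$.
\end{proof}

The next lemma removes a factor $(g-1)!$ from an argument in \cite{EvdG}. Its consequence $n_g\lambda_g=0$ is already in \cite{BZ}. The proof is an integral version of Bloch's nilpotence of Pontryagin products \cite{Bl}.

\begin{lemma}\label{lem: section}
Let $A\to S$ be an abelian scheme of relative dimension $g$ over a smooth variety. If it has an $\ell$-torsion section $a$ disjoint from the zero section, then $\lambda_g=0$ in $\CH^*(S)$.
\end{lemma}

\begin{proof}
Let $K$ be the residue field of a point of $S$. Choose a smooth geometrically connected curve $C\subseteq A_K$ through $0$ and $a$, of genus $h$. Let $\mathcal P$ be the Poincar\'e bundle on $C\times\operatorname{Jac}C$, normalized at $0$. By the Porteous formula, the class of the point $\O_C(n[a]-n[0])$ of $\operatorname{Jac}C$ is the degree $h$ part of
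$$
c(-R\mathrm{pr}_{2*}\mathcal P)\,\bigl(1+c_1(\mathcal P_a)\bigr)^n.
$$
Its $(h+1)$-st finite difference in $n$ vanishes. Pushing forward along $\operatorname{Jac}C\to A_K$, we see that the same holds for $n\mapsto[na]\in\CH_0(A_K)$. This function has period $\ell$, which is invertible, so it is constant. Translation by $a$ is the Pontryagin product with $[a]$, and therefore acts trivially on $\CH_*(A_K)$.

Taking $\Z/\ell$-invariants is exact. So excision and noetherian induction on $S$ show that translation by $a$ acts trivially on $\CH_*(A)$. In particular $[0]=[a]$. Restricting to the zero section gives $\lambda_g=0$.
\end{proof}

Write $\nu_k(\mathcal F)$ for the sum of the $k$-th powers of the Chern roots of a bundle $\mathcal F$. The following is a special case of the theory in \cite{FM}.

\begin{lemma}\label{lem: RR}
If $\pi:S'\to S$ is a composition of \'etale double covers of smooth quasi-projective varieties, then $2\nu_k(\pi_*\mathcal F)=2\pi_*\nu_k(\mathcal F)$.
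\end{lemma}

\begin{proof}
It suffices to treat one double cover. The Weil restriction of the flag bundle of $\mathcal F$ is projective over $S$ and has a rational section, so pullback to it is injective. We may therefore assume that $\mathcal F$ is a line bundle. The universal case is $B\mathbb G_m^2\to B(\mathbb G_m^2\rtimes\Z/2)$. By \cite[Theorem 5.2]{La}, the Chow ring of the target is $\Z[\beta_1,\beta_2,\gamma]/(2\gamma,\gamma^2+\beta_1\gamma)$, whose torsion is killed by $2$. The difference $\nu_k(\pi_*\mathcal F)-\pi_*\nu_k(\mathcal F)$ is torsion by Riemann--Roch.
\end{proof}

Let $Z=\{\pm1\}$ be the centre of a generalized quaternion group $Q$ of order $2^r$. Let $\gamma$ be the generator of $\CH^1(BZ)$. The class $c$ restricts to $\gamma^2$, and the group-theoretic transfer $Q\to Z$, $h\mapsto h^{2^{r-1}}$, is trivial. By the projection formula,
\begin{equation}\label{eqn: quaternion}
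\tr_Z^Q(\gamma^{2i})=2^{r-1}c^i,\qquad\tr_Z^Q(\gamma^{2i+1})=0.
\end{equation}

\begin{proposition}\label{prop: relations}
The ideal $I_g$ vanishes in $\CH^*(\A_g)$.
\end{proposition}

\begin{proof}
The ideal $J$ vanishes by Theorem \ref{thm: brauer} and \eqref{eqn: BG relation}. Applying Lemma \ref{lem: section} on the cover of non-zero $\ell$-torsion points gives $(\ell^{2g}-1)\lambda_g=0$. This settles the case of odd $p$.

Let $p=2$. Write $\Phi$ as an orthogonal sum of $g$ planes. A Sylow subgroup of $G$ is $P=Q_8\wr P_0$, where $Q_8\subset\SL_2(\F_3)$ and $P_0$ is a Sylow subgroup of the symmetric group $\mathfrak S_g$. Let $S=Y^\circ_P$. Let $\pi:S'\to S$ be the degree $g$ cover that chooses one of the planes, and let $S''\to S'$ be the degree $4$ cover that chooses a line in it.

On $S''$ the chosen line defines a sign local system $\chi$, with first Chern class $\gamma$. The quadratic twist of the universal abelian scheme by $\chi$ has a nowhere zero $3$-torsion section, and its Hodge bundle is $\E\otimes\chi$. Lemma \ref{lem: section} gives, for $k\ge g$,
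$$
0=\gamma^{k-g}c_g(\E\otimes\chi)=\sum_j\lambda_j\gamma^{k-j}.
$$
Let $U$ be the rank two bundle on $S'$ that lifts the chosen plane, and let $c=c_2(U)$. Pushing forward to $S'$, and using \eqref{eqn: quaternion} and $8c=0$, we obtain $4\sum_{i\ge0}\lambda_{k-2i}(-c)^i=0$.

Each component of $S'$ is a tower of double covers of $S$, and $\pi_*U=V$. By Lemma \ref{lem: RR} and Theorem \ref{thm: brauer},
$$
4\pi_*\bigl((-c)^i\bigr)=2\pi_*\nu_{2i}(U)=2\nu_{2i}(V)=4s_{2i}.
$$
Hence $4r_k=0$, and Lemma \ref{lem: local ideal} concludes the proof.
\end{proof}

\subsection{Review of the Lagrangian Grassmannian}\label{sec: LG}

The ring $\Z[\lambda]$ is the $\Sp_{2g}(\CC)$-equivariant Chow ring of the Lagrangian Grassmannian. It is free over $\Z[y]$, with basis the monomials $\lambda_I=\prod_{i\in I}\lambda_i$ for $I\subseteq\{1,\dots,g\}$. Equivariant integration $\int:\Z[\lambda]\to\Z[y]$ extracts the coefficient of $\lambda_1\cdots\lambda_g$. The pairing $(a,b)\mapsto\int ab$ is perfect over $\Z[y]$ by Poincar\'e duality. The localization formula reads
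\begin{equation}\label{eqn: localization}
\int a=\sum_{\epsilon\in\{\pm1\}^g}\frac{a}{\Delta}(\epsilon_1x_1,\dots,\epsilon_gx_g),\qquad\Delta=\prod_{i\le j}(x_i+x_j).
\end{equation}

Let $f:[Y/G]\to BG$ be the projection. By Theorem \ref{thm: brauer}, the map $a\mapsto f_*a$ is linear over $\Z_{(p)}[y]$. It kills every $\lambda_I$ other than $\lambda_1\cdots\lambda_g$, for dimension reasons. So \eqref{eqn: volume} gives
\begin{equation}\label{eqn: proportionality}
f_*a=v\int a\quad\text{in }\CH^*(BG),\qquad a\in\Z_{(p)}[\lambda].
\end{equation}

\subsection{The classes supported on the boundary}

The group $\CH^G_*(D)$ is generated by the pushforwards of classes $[T/H]$. Here $T$ is the normalization of a subvariety of $D\times\Omega$, and $H$ is a Sylow $p$-subgroup of the stabilizer of that subvariety. We denote this generator by $\xi_T$.

Let $s\ge1$ be the rank of the toric part of $\mathcal G$ at the generic point of $T$, and let $M$ be its cocharacter lattice. The Galois action on $M$ has finite image and is trivial modulo the level. By Minkowski's lemma it is trivial, so the torus is split. By \cite[I.2.9]{FC} it extends to a closed subtorus of $\mathcal G_T$.

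Thus $H$ acts on $M$, and $M/\ell M$ is an $H$-stable isotropic subspace $X\subseteq\Phi$. On $T$ there is an $H$-equivariant exact sequence of vector bundles
\begin{equation}\label{eqn: toric sequence}
0\to\E'\to\E\to M^\vee\otimes\O_T\to0 .
\end{equation}
Consequently, for every $a\in\Z_{(p)}[\lambda]$ there is a class $\beta\in\CH^*(BH)$ with
\begin{equation}\label{eqn: boundary transfer}
f_*(\lambda_ga\cap\xi_T)=\tr_H^G\bigl(c_s(M\otimes\CC)\,\beta\bigr).
\end{equation}
In particular, this class has no component in degree zero.

\begin{proposition}\label{prop: vanishing}
If $p$ is odd, or if $s\ge2$, the class \eqref{eqn: boundary transfer} is zero.
\end{proposition}

\begin{proof}
We may assume that $M^H=0$, since otherwise $c_s(M\otimes\CC)=0$. Let $C=\Z/p$. Every finite $p$-subgroup of $\mathrm{GL}_s(\Q)$ is conjugate to a subgroup of $C\wr\mathfrak S_k$, where $k=\lfloor s/(p-1)\rfloor$, acting on the sum of $\Q(\zeta_p)^k$ and a trivial representation \cite[Lecture I]{Se}. So $s=k(p-1)$, and $H$ acts on $M\otimes\Q\cong\Q(\zeta_p)^k$ through $C\wr P_0$ for some $p$-group $P_0\subseteq\mathfrak S_k$. Comparing characters gives $X\cong X_0^k$, where $X_0=\Z[\zeta_p]/\ell$.

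The action of $C$ on the hyperbolic space $X_0\oplus X_0^\vee$ extends to a faithful symplectic action of a larger group $K$. For $p=2$, take $K=Q_8\subset\SL_2(\F_3)$. For $p$ odd, $\Z[\zeta_p]$ has an invariant unimodular alternating form $\omega$. The hyperbolic space is then $(X_0,\omega)\perp(X_0,-\omega)$, and we take $K=C\times C$, with $C$ embedded diagonally.

As $|H|$ is prime to $\ell$, there is an $H$-stable decomposition $\Phi=(X\oplus X^\vee)\perp\Phi_0$ with $X^\vee$ isotropic. Let $H_0$ be the image of $H$ in $\Sp(\Phi_0)$. We obtain inclusions
$$
H\subseteq H_1=(C\wr P_0)\times H_0\subseteq H_2=(K\wr P_0)\times H_0\subseteq G.
$$
Let $\chi$ be a faithful character of $C$, and let $\chi_j$ be its pullback from the $j$-th factor. The class $e=c_k(\chi_1\oplus\dots\oplus\chi_k)$ divides $c_s(M\otimes\CC)$. By the projection formula, it is enough to show that $\tr_{H_1}^{H_2}$ kills $e\cdot\CH^*(BH_1)$.

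We use external powers \cite{FM,To}. If a group $P'$ permutes a finite set $O$, and $z$ is a cycle on a smooth variety $S$, then $z^{\times O}$ is a $P'$-invariant cycle on $S^O$. Its equivariant class depends only on the class of $z$, as one sees by taking fibre powers over $\mathbb P^1$. The construction commutes with finite pushforward.

The stack $BH_1$ is open in the vector bundle $\bigoplus_j\chi_j^p$ over $B((\mathbb G_m\wr P_0)\times H_0)$. So its Chow ring is a quotient of $\CH^*_{P_0\times H_0}((\mathbb P^\infty)^k)$. The group $P_0$ permutes the standard cells of $(\mathbb P^\infty)^k$, and the stabilizer of a cell acts linearly on it. It follows that $e\cdot\CH^*(BH_1)$ is spanned by transfers, from subgroups $(C\wr P')\times H_0$ with $P'\subseteq P_0$, of classes
$$
\beta'\cdot\prod_O(t^{a_O})^{\times O}.
$$
Here $t=c_1(\chi)$, $\beta'\in\CH^*(B(P'\times H_0))$, and $O$ runs over the orbits of $P'$ on $\{1,\dots,k\}$. Every $a_O$ is at least $1$, because of the factor $e$. The transfer of this class to $(K\wr P')\times H_0$ is
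\begin{equation}\label{eqn: powers}
\beta'\cdot\prod_O\bigl(\tr_C^Kt^{a_O}\bigr)^{\times O}.
\end{equation}

For $p$ odd, $C$ is a direct factor of $K$. So $\tr_C^K$ vanishes in positive degree, and \eqref{eqn: powers} is zero.

For $p=2$, by \eqref{eqn: quaternion} the class \eqref{eqn: powers} is either zero or equal to $4^k\beta'\prod_O(c^{a_O/2})^{\times O}$. Fix an orbit $O$. On the stabilizer of one of its points, $(c^{a_O/2})^{\times O}$ is divisible by $c$, and is therefore killed by $8$. By transfer, the class itself is killed by $8|O|$. Now $|O|$ is a power of $2$ with $|O|\le k$, and $k=s\ge2$. Hence $8|O|$ divides $4^k$.
\end{proof}

For the rest of this subsection, $p=2$ and $s=1$. Let $L\subseteq G$ be the stabilizer of the line $X$. Let $\chi$ be the sign character by which it acts on $X$, and let $\gamma=c_1(\chi)$. We have $V|_L=V'+2\chi$, where $V'$ is the Brauer lift of $X^\perp/X$. Put $y_i'=(-1)^ic_{2i}(V')$.

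The group $L$ is an extension of $Z\times\Sp_{2g-2}(\F_3)$ by a $3$-group. It contains $Z^g\subseteq Z\times Q_8^{g-1}$. Commuting involutions can be diagonalized simultaneously, so every elementary abelian $2$-subgroup of $L$ is conjugate into $Z^g$. Call a class in $\CH^*(BL)$ \emph{negligible} if its image in $H^*(Z^g,\F_2)$ is zero. These classes form an ideal.

\begin{lemma}\label{lem: L}
\begin{enumerate}
\item[(i)] Every class in $\CH^*(BL)$ is the sum of a negligible class and a polynomial in $\gamma,y_1',\dots,y'_{g-1}$.
\item[(ii)] If $\beta$ is negligible, then $\kappa_r(\tr_L^G(\gamma\beta))=0$ for all $r$.
\item[(iii)] For $k\ge1$, the element $\kappa_r(\tr_L^G\gamma^k)$ is $\kappa_r(4s_k)$ if $k$ is even, and $0$ if $k$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For a generalized quaternion group $Q$, the restriction $H^i(Q,\F_2)\to H^i(Z,\F_2)$ is bijective when $4\mid i$, and zero otherwise. Hence a Chow class on $BL$ restricts on $Z^g$ to a polynomial in $\gamma,\gamma_2^2,\dots,\gamma_g^2$, where $\gamma_j$ is the generator for the $j$-th factor. This polynomial is symmetric in the last $g-1$ variables, whose elementary symmetric functions are the $y_i'$. This proves (i).

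We compute the restriction of $\tr_L^G(\gamma\beta)$ to $Q^m$ by the double coset formula, as a sum over the $Q^m$-orbits of lines in $\Phi$. Write $\Phi=\Phi_0\oplus\Phi_1\oplus\dots\oplus\Phi_m$, where the action on $\Phi_0$ is trivial and the $j$-th copy of $Q$ acts freely on $\Phi_j\smallsetminus0$.

If a line has a non-zero component in $\Phi_0$, then $\gamma$ vanishes on its stabilizer. Otherwise, suppose that it has $h$ non-zero components. Its stabilizer is $Z\times Q^{m-h}$, with $Z$ diagonal. For $h\ge2$ this is a direct factor of even index in $Z^h\times Q^{m-h}$, so the transfer kills the $2$-torsion class $\gamma\beta$.

There remain the lines contained in some $\Phi_j$ with $j\ge1$. For each $j$ they form $(3^{2d}-1)/2^r$ orbits, an odd number, with stabilizer $Z\times Q^{m-1}$. On such a stabilizer write $\gamma\beta=\sum_{k\ge1}\gamma^k\times\alpha_k$, with $\alpha_k\in\CH^*(BQ^{m-1})$. By \eqref{eqn: quaternion}, the orbit contributes
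$$
2^{r-1}\sum_{i\ge1}c_j^i\,\kappa_r(\alpha_{2i}).
$$
By the first sentence of the proof, $\kappa_r(\alpha_{2i})$ modulo $2$ is determined by the restriction of $\alpha_{2i}$ to $H^*(Z^{m-1},\F_2)$. This proves (ii).

The same computation gives $\kappa_r(\tr_L^G\gamma^{2i})=2^{r-1}\sum_jc_j^i$, and zero for odd powers. By \eqref{eqn: cV},
$$
\kappa_r(4s_{2i})=4\,\frac{9^{id}-1}{9^i-1}\sum_j(-c_j)^i.
$$
The fraction has valuation $v_2(d)=r-3$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop: rank one}
Let $p=2$ and $s=1$. There is an element $b_T\in(4r_g,\dots,4r_{2g-1})$ with the following property. For all $a\in\Z_{(2)}[\lambda]$, the polynomial $\int\lambda_ga\,b_T$ has no constant term, and
$$
\kappa_r\bigl(f_*(\lambda_ga\cap\xi_T)\bigr)=\kappa_r\Bigl(\int\lambda_ga\,b_T\Bigr)\quad\text{for all }r.
$$
\end{proposition}

\begin{proof}
Put $t=x_1$. Let $\lambda_i'$, $y_i'$, $\Delta'$ and $\int'$ be the objects of \S\ref{sec: LG} for the variables $x_2,\dots,x_g$, and extend $\int'$ linearly in $t$. We have
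$$
\Z[t,\lambda']=\Z[\lambda][t],\qquad\Z[t,y']=\Z[y][t],\qquad\lambda_g=t\lambda'_{g-1}.
$$
By \eqref{eqn: toric sequence}, we may evaluate these polynomials on $T$ by $t\mapsto\gamma$ and $\lambda_i'\mapsto c_i(\E')$. By Theorem \ref{thm: brauer}, this sends $y_i'$ to the class on $BL$ with the same name.

Capping with $[T/H]$ and pushing forward to $BL$ therefore defines a $\Z_{(2)}[t,y']$-linear map
$$
\psi:\Z_{(2)}[t,\lambda']\to\CH^*(BL),\qquad\text{with}\qquad f_*(\lambda_ga\cap\xi_T)=\tr_L^G\psi(\lambda_ga).
$$
The pairing defined by $\int'$ is perfect. So there are classes $\beta_I\in\CH^*(BL)$ such that $\psi(h)=\sum_I\beta_I\int'h\lambda_I'$ for all $h$.

For $h=\lambda_ga$, each $\int'h\lambda'_I$ is divisible by $t$. By Lemma \ref{lem: L}(i) and (ii), we may replace the $\beta_I$ by polynomials in $t$ and the $y_i'$ without changing the value of $\kappa_r\circ\tr_L^G$. We obtain an element $b=\sum_kb_kt^k$, with $b_k\in\Z_{(2)}[\lambda]$ independent of $a$ and $r$, such that
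$$
\kappa_r\bigl(f_*(\lambda_ga\cap\xi_T)\bigr)=\kappa_r(\tr_L^G\phi),\qquad\phi={\textstyle\int'}\lambda_ga\,b\in t\,\Z_{(2)}[y][t].
$$

Let $\Sigma(\phi)\in\Z_{(2)}[y]$ be the sum of the values of $\phi$ at $t=\pm x_1,\dots,\pm x_g$. It has no constant term. Lemma \ref{lem: L}(iii) says that $\kappa_r(\tr_L^G\phi)=\kappa_r(2\Sigma(\phi))$.

By \eqref{eqn: localization}, $\Sigma(\phi)$ is the sum of the conjugates of $\lambda_gab/\Delta'$ over the cosets of $\mathfrak S_{g-1}$ in the group of signed permutations. We have $\Delta=2x_1\prod_{j\ge2}(x_1+x_j)\cdot\Delta'$. Summing first over $\mathfrak S_g/\mathfrak S_{g-1}$ and using \eqref{eqn: rk}, we find
$$
2\Sigma(\phi)=\int\lambda_ga\sum_kb_k\cdot4r_{g+k}.
$$
So we can take $b_T=\sum_k4r_{g+k}b_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: main proof}

It suffices to prove the theorem over $\Z_{(p)}$ for each $p\nmid N_g$. By Proposition \ref{prop: relations}, it remains to show that a homogeneous polynomial $F\in\Z_{(p)}[\lambda]$ which vanishes on $\A_g$ lies in $I_g$.

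By excision, $F\cap[Y]=\sum_Tm_T\xi_T$ in $\CH_*^G(Y)$, with $m_T\in\Z_{(p)}$. If $p$ is odd, put $b=0$. If $p=2$, put $b=\sum m_Tb_T$, the sum being over those $T$ with $s=1$. In both cases $b\in I_g$.

By \eqref{eqn: proportionality}, \eqref{eqn: boundary transfer} and Propositions \ref{prop: vanishing} and \ref{prop: rank one}, for every $a$ the polynomial
$$
\int a\,\lambda_g(vF-b)
$$
has no constant term and is killed by every $\kappa_r$. By Lemma \ref{lem: detection}, it lies in $(n_1y_1,\dots,n_gy_g)$. Since the pairing is perfect, $\lambda_g(vF-b)\in J$.

The ring $\Z_{(p)}[\lambda]$ is free over $\Z_{(p)}[y_1,\dots,y_{g-1},\lambda_g]$. The ideal $J$ is generated by the elements $n_1y_1,\dots,n_{g-1}y_{g-1},n_g\lambda_g^2$ of this subring. Comparing coefficients of monomials, we get $vF-b\in J+(n_g\lambda_g)$. This ideal is contained in $I_g$ by Lemma \ref{lem: local ideal}, and $v$ is a unit. Hence $F\in I_g$. \qed

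\section{Prym pairs and examples}\label{sec: prym}

\begin{proof}[Proof of Theorem \ref{thm: prym}]
The map $\R\A_g\to\A_g$ is finite \'etale of degree $4^g-1$. Suppose first that $p\nmid4^g-1$, which includes $p=2$. Then pullback is $p$-locally injective. The additional generator already lies in $I_g$, because every odd prime dividing $n_g$ divides $4^g-1$. So Theorem \ref{thm: main} gives the result. It also does so for $p>2g+1$, where $p\nmid n_g$ and $R^*(\A_g)\otimes\Z_{(p)}$ is torsion-free.

Now let $p\in\{3,5,7,11,13\}$. We must show that the ideal of relations is $J+(\lambda_g)$. This ideal vanishes by Theorem \ref{thm: main} and by Lemma \ref{lem: section} with $\ell=2$.

For these primes $v_p(4^i-1)=v_p(n_i)$ for all $i$, so \eqref{eqn: units} holds with $\ell=2$. Take $\ell=2$, and let $Y$ be a toroidal compactification of level $4$. Then $\R\A_g=[Y^\circ/\Gamma]$, where $\Gamma\subseteq\Sp_{2g}(\Z/4)$ is the stabilizer of a non-zero vector $\eta\in\Phi$. The kernel of $\Gamma\to\Sp(\Phi)$ is a $2$-group. So $B\Gamma$ has the same $p$-local Chow ring as the classifying stack of the image $\overline\Gamma$, and transfers to the two groups agree up to a unit. The number $v$ is again a unit, and Minkowski's lemma applies at level $4$. The proofs of Theorem \ref{thm: brauer}, \eqref{eqn: proportionality} and \eqref{eqn: boundary transfer} for odd $p$ now apply with $\Gamma$ in place of $G$.

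In the proof of Proposition \ref{prop: vanishing}, the space $X\oplus X^\vee$ has no $H$-invariants. So $\eta\in\Phi_0$ and $H_2\subseteq\overline\Gamma$, and all boundary contributions still vanish.

Thus, if $F$ vanishes on $\R\A_g$, then every $\int a\lambda_gF$ vanishes on $B\overline\Gamma$. Restrict to $\Sp_{2g-2}(\F_2)\subseteq\overline\Gamma$, where $y_g=0$, and apply Lemma \ref{lem: detection} in genus $g-1$. As in \S\ref{sec: main proof}, we get $\lambda_gF\in J+(\lambda_g^2)$, and then $F\in J+(\lambda_g)$.
\end{proof}

We end by comparing Theorem \ref{thm: main} with the known cases. For $g=1$ it gives $I_1=(12\lambda_1)$, as in \cite{EG}. With $y_1=\lambda_1^2-2\lambda_2$, and with $y_2=\lambda_2^2-2\lambda_1\lambda_3$ when $g=3$, the next two ideals are
\begin{align*}
I_2&=(24y_1,\ 120\lambda_2+12y_1,\ 12\lambda_1y_1),\\
I_3&=(24y_1,\ 240y_2,\ 252\lambda_3+12\lambda_1y_1,\ 12\lambda_2y_1+60s_4,\ 12\lambda_3y_1+60\lambda_1s_4),
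\end{align*}
where $s_4=y_1^2-2y_2$.

At the prime $2$, the $\lambda$ classes on $\R\A_2$ generate
$$
\Z_{(2)}[\lambda_1,\lambda_2]/(4\lambda_1^2,\ 8\lambda_1\lambda_2,\ 16\lambda_2).
$$
So the classes $2\lambda_1$ and $8\lambda_2$, which vanish on $\R_2$ by \cite{CI}, are non-zero on $\R\A_2$ and are supported on the locus of products of elliptic curves.

Finally, let $g\ge2$ and substitute $x_1=\dots=x_g=t$. This sends $s_{2i}$ to $gt^{2i}$ and $r_k$ to $2^{g-1}g\,t^k$. At the prime $2$, the ideal $J$ is generated by the $8s_{2i}$ with $i\ge1$. We therefore obtain a homomorphism
$$
R^*(\A_g)\to\Z_{(2)}[t]/(8g\,t),\qquad\lambda_g\mapsto t^g.
$$
Hence the order of every positive power of $\lambda_g$ has the same $2$-part as $n_g$, in agreement with \cite{BZ}.

\end{document}
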